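\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\begin{document}
\title{Resonant tunneling and the localization length of Hall edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counter-propagating edge states separated by a disordered stripe of width $S$ are considered, at an energy where the stripe has localized states. We prove that their localization length is $\exp[\kappa S+o(S)]$, where $\kappa$ is the decay rate of the bulk moment $\EE|g(0,x)|^s$ of the Green function in the limit $s\to1$. No weak-disorder assumption is made, and the number of edge channels is arbitrary. The exponent is at most half of the golden-rule value.
\end{abstract}
\maketitle

On a quantum Hall plateau the two edges of a bar carry current in opposite directions, and only scattering across the insulating interior can degrade it \cite{halperin}. A long bar is nonetheless a disordered wire, with a localization length $\lambda_M$ that depends on its width $M$.

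Miller and Rojo \cite{mr} [MR] computed $\lambda_M$ at strong disorder, for hard walls and for stripes of opposite flux or potential. They found $\lambda_M\propto M^\alpha\exp(M/\Lambda)$, and ascribed the exponential to the rarity of equipotential islands that touch both edges. An exponential law had also been seen by Ando \cite{ando}. The evidence was numerical, and $\Lambda$ was left as an unspecified bulk length.

Later work \cite{kko,struck} tied $\Lambda$ to the localization length $\xi$ of a strip without edges. Squaring the overlap of the two edge states, as in the golden rule, Struck {\it et al.} conjectured that $\lambda_M=\xi\exp(2M/\xi)$. This estimate uses the typical overlap. It omits the enhancement of tunneling by favorable impurity configurations \cite{subbarrier} and by resonant levels \cite{resonant}.

The rigorous results known to us do not determine the exponent. Edge currents on a strip are long-lived in a spectral gap \cite{chs}. In a mobility gap the bulk and edge conductances agree \cite{egs}, and Becker and Yang have recently shown that a single edge has absolutely continuous spectrum \cite{by}. At zero field, Bourgain bounded the localization length of a strip by a roughly exponential function of its width \cite{bourgain}. Here we prove the exponential law and identify its exponent exactly.

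The Hamiltonian is that of MR,
\[
H=\sum_x(U+V_x)|x\rangle\langle x|+\sum_{x,y}t_{xy}|x\rangle\langle y| .\tag{1}
\]
The $t_{xy}=\bar t_{yx}$ are nearest-neighbor Peierls phases on the square lattice, and the $V_x$ are independent and uniform on $[-W/2,W/2]$. We write $x=(x_1,x_2)$ and $|x|=\max|x_j|$. A {\it bulk} is the plane with constant flux $B$ per plaquette and constant $U$. Its clean Hamiltonian is $H_0$ and its Green function is $g$. We treat two kinds of strip, both infinite along $x_1$:

\medskip\noindent
(G1) Rows $1,\dots,S$ of one bulk, between hard walls. Here $M=S$.

\noindent
(G2) Two stripes of $S$ rows each, cut from two bulks and joined periodically, with $S(B_1+B_2)\in2\pi\mathbb Z$. Here $M=2S$. This includes geometries (1a) and (1b) of MR.

\medskip\noindent
An {\it edge} is a wall or an interface, and $1/\lambda_M$ is the smallest nonnegative Lyapunov exponent at energy $E$. Our hypotheses say that $E$ lies on a plateau and inside the bulk spectrum:

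\medskip\noindent
(H1) In each bulk, $\sup_{\eta>0}\EE|g(0,x;E+i\eta)|^s\le Ce^{-c|x|}$ for some $s\in(0,1)$.

\noindent
(H2) In each bulk, ${\rm dist}(E,\sigma(H_0))<W/2$.

\noindent
(H3) The Chern numbers satisfy $\nu\ne0$ in (G1), or $\nu_1\ne\nu_2$ in (G2).

\medskip\noindent
Under (H1) the bulk Fermi projection obeys $\EE|P(x,y)|\le Ce^{-c|x-y|}$. With $f_j$ the indicator of $x_j>0$, the Chern number
\[
\nu=2\pi i\,\EE\,{\rm Tr}\,P[[P,f_1],[P,f_2]]\tag{2}
\]
is then an integer, constant on intervals where (H1) holds uniformly \cite{chern}. Also $\|(H-E-i\eta)^{-1}\delta_y\|$ stays bounded almost surely as $\eta\downarrow0$, by monotone convergence. So $g$ has a Hermitian limit at the real energy $E$, again denoted $g$. Put
\[
b_n=\sup_{|x|\ge n}\EE|g(0,x)|^s,\qquad \mu(s)=-\lim_{n\to\infty}\frac{\log b_n}{n},\qquad \kappa=\lim_{s\uparrow1}\mu(s).\tag{3}
\]

\noindent{\bf Theorem.} {\it Under (H1) the limits (3) exist and $0<\kappa<\infty$. Under (H1)--(H3),
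\[
\lim_{S\to\infty}\frac{\log\lambda_M}{S}=\begin{cases}\kappa&\text{in (G1)},\\ \min(\kappa_1,\kappa_2)&\text{in (G2)}.\end{cases}\tag{4}
\]
The lower bound on $\lambda_M$ does not use (H2), and the upper bound does not use (H3).}

\medskip
The mechanism is simple. Where the amplitude across the stripe is $a$, a level coupled equally to both edges has width about $a$. It is resonant with probability about $a$, and it then reflects strongly. Backscattering is therefore governed by the mean of $a$, rather than by the square of its typical value.

We first collect local estimates. We then prove the lower bound, which is topological, and the upper bound, which constructs the resonances. Throughout, $S$ is large, $0<s<1$, and $c,C$ are positive constants independent of $S$.

Green functions have the form $G=(H-E-i\Gamma)^{-1}$ with $\Gamma$ diagonal and $0\le\Gamma\le3$, so that $\|\Gamma^{1/2}G\Gamma^{1/2}\|\le1$. A site with $\Gamma\ge1$ is {\it absorbing}. Everything holds equally with $+i\Gamma$. We use the Combes--Thomas bound \cite{aw}: at distance at least $d$ from the spectrum, with $d\le1$, one has $|G(x,y)|\le Cd^{-1}e^{-cd|x-y|}$.

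Let $F$ be a set of boundedly many sites, and let $\EE_F$ average over their potentials only. Let $p$ be a polynomial that is affine in each of these potentials, and let $\|p\|$ be the largest modulus of its coefficients. Then $|p|\le C\|p\|$. Induction from $\EE|aV+b|^{-s}\le C\max(|a|,|b|)^{-s}$ gives $\EE_F|p|^{-s}\le C\|p\|^{-s}$. By the finite-rank resolvent formula, any entry $h$ of $G$ or $g$ is a quotient $p/q$ of such polynomials. Hence
\[
\EE_F\big(|h|/\hat h\big)^{\pm s}\le C,\qquad \hat h=\|p\|/\|q\| .\tag{5}
\]

\noindent{\bf Lemma 1.} {\it Call the following quantities local ratios:
\[
|G(x,y)|;\qquad |G(x,y)|^{-1}\ \text{for $x,y$ equal or adjacent};\qquad \left|\frac{G(x,y)G(y,z)}{G(x,z)}\right| .
\]
Each satisfies $\EE_F(\cdot)^s\le C$. For the first, $F$ consists of those of $x,y$ that are not absorbing. For the second, it consists of $x,y$ and their neighbors. For the third, $F=\{y\}$.}

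{\it Proof.} If $|h|$ is bounded above, or below, on a fixed open set of complex potentials, then so is $\hat h$, by equivalence of norms. Now $|G(x,y)|\le1$ when $x$ and $y$ both absorb. This gives the first bound, which is that of Ref.~\cite{am}. For the second, take $V_x,V_y$ near $-i$ and their neighbors near $-iT$, with $T$ large. The Schur complement on $\{x,y\}$ is then within $O(1/T)$ of the bare matrix, so $|G(x,y)|\ge c$. The third ratio is $|\partial\log G(x,z)/\partial V_y|$, and this derivative consists of at most two terms $\pm1/(V_y-\zeta)$. The bounds pass to $g$ by Fatou's lemma. $\square$

\medskip
Moving one argument of $G$ by one lattice spacing changes $|G|$ by a factor at most the product of two local ratios. We call this a {\it Harnack step}. By Lemma 1 and H\"older's inequality, (H1) holds for every $s<1$.

Suppose two operators $H,H'$, including their imaginary parts, agree on a set $A$ except for diagonal entries on its rim. The rim consists of the sites of $A$ with a neighbor outside $A$ in either lattice. With $\chi$ the indicator of $A$,
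\[
G\chi-\chi G'=GKG',\qquad K=\chi H'-H\chi ,\tag{6}
\]
and likewise with $G$ and $G'$ exchanged. The kernel $K$ is bounded, and lives on the rim and on the bonds leaving $A$. As in Ref.~\cite{asfh}, we decouple by {\it resampling}: $H'$ is given independent potentials on the rim and outside $A$.

Let $H$ be a bulk on the box $A$ of radius $n$ about $x$, and let $z\notin A$. Taking for $H'$ a resampled plane gives $G(x,z)=\sum g(x,y)K(y,y')G(y',z)$, up to sign. Averaging the last factor by Lemma 1 yields
\[
\EE|G(x,z)|^s+\EE|G(z,x)|^s\le Cn\,b_n .\tag{7}
\]
At $E+i\eta$ the bound is $Ce^{-cn}$. Doing the same at both ends of $g(0,z)$ gives
\[
b_{n+m+2}\le Cnm\,b_nb_m .\tag{8}
\]
If $a_{n+m}\le a_n+a_m+C\log(n+m)$, then $a_n/n$ has a limit \cite{dbe}, so $\mu(s)$ exists. It is positive by (H1). It is finite because Harnack steps give $\EE\log|g(0,x)|\ge-C(1+|x|)$. For $F=\{0,x\}$ we have $\hat g(0,x)\le C$, so (5) shows that $\mu$ is nondecreasing. By Jensen's inequality $\mu(s)/s$ is nonincreasing. Thus $\kappa=\sup\mu(s)=\inf\mu(s)/s$, which proves the first claim of the theorem.

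We turn to transfer matrices. A {\it segment} $I=[a,b]$ is an interval of columns, and $G_I$ is its Green function with $-i$ added on columns $a$ and $b$. Its transmission matrix is the $M\times M$ block $\tau_I=2G_I(a,b)$. Choose a gauge with horizontal hoppings $1$. In the coordinates $\psi_{n+1}\pm i\psi_n$ the transfer matrix $\mathcal T$ lies in $U(M,M)$. Its singular values are $e^{\pm\theta_j}$ with $0\le\theta_1\le\dots\le\theta_M$, and both diagonal blocks $\mathcal T_{++},\mathcal T_{--}$ have singular values $\cosh\theta_j$.

The absorbing ends impose $\psi_{a-1}=-i\psi_a$ and $\psi_{b+1}=-i\psi_b$, which gives $\tau_I=-\mathcal T_{++}^{-1}$. This remains true for complex potentials with ${\rm Im}\,V\le0$. The inverse exists because a null solution would vanish on column $a$, and hence everywhere. With the opposite sign of $i$, the block $\mathcal T_{--}$ appears instead. For real potentials define
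\[
X_k(I)=-\log\|\wedge^k\tau_I\|=\sum_{j\le k}\log\cosh\theta_j\ge0 ,
\]
so that $1/\lambda_M=\lim\EE X_1(I)/|I|$.

\medskip\noindent{\bf Lemma 2.} {\it Let $I,I'$ be adjacent segments. Let $\Theta$ be the largest of $M$ and the local ratios of $G_{I\cup I'}$ with arguments in the end columns of $I$ and $I'$. Then}
\begin{align}
X_k(I\cup I')&\ge X_k(I)+X_k(I')-3k\log\Theta,\tag{9}\\
X_1(I\cup I')&\le X_1(I)+X_1(I')+4M\log\Theta .\tag{10}
\end{align}

{\it Proof.} Write $G=G_{I\cup I'}$ and $G_0=G_I\oplus G_{I'}$. The operators differ by a matrix $K$ on the two junction columns, with $\|K\|\le2$. The identity $G=G_0-G_0KG_0+G_0KGKG_0$ gives $\tau_{I\cup I'}=\tau_IY\tau_{I'}$ with $\|Y\|\le\Theta^3$. This proves (9).

Conversely, $G_0=G+GKG_0=G+G_0KG$, and $G_0$ has norm at most $1$ on absorbing columns. So $\|\tau_I\|\le CM|G(x,y)|$ and $\|\tau_{I'}\|\le CM|G(y',z)|$ for some $x,z$ in the outer columns and some $y,y'$ at the junction. At most $M$ Harnack steps move $y'$ to $y$, and $|G(x,y)G(y,z)|\le\Theta|G(x,z)|$. This proves (10). $\square$

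\medskip
Lemma 1 gives $\PP(\Theta>r)\le M^4r^{-1/2}$, so $\EE\log\Theta\le C\log M$. Thus $\EE X_1$ is additive up to $M^2$, and
\[
\big|\EE X_1(I)-|I|/\lambda_M\big|\le M^2 .\tag{11}
\]
Call a segment {\it regular} if $\Theta\le e^{M^2}$ for all pairs of adjacent subsegments. If $|I|\le e^{CM}$, this fails with probability at most $e^{-M^2/3}$. For $n$ disjoint subsegments $I_j$ of a regular segment, (9) gives
\[
X_k(I)\ge\sum_jX_k(I_j)-6nM^3 .\tag{12}
\]
We also have, with $\tau$ and $G$ both taken at $E$ or both at $E+i\eta$,
\[
\EE\|\tau_{I\cup I'}\|^s\le CM^2\,\EE\|\tau_I\|^s\,\EE\|\tau_{I'}\|^s,\qquad
\EE|G(x,y)|^s\le CM^2\,\EE\|\tau_I\|^s .\tag{13}
\]
For the first bound, resample the junction columns in $G_0$ and average $Y$. In the second, $G$ belongs to any longer strip in which $I$ lies between $x$ and $y$, with arbitrary absorption outside $I$. To prove it, cut at the two ends of $I$ in turn by (6), resample the cut columns, and average the two outer factors.

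\medskip\noindent{\bf Lemma 3.} {\it If $M^8\lambda_M\le|I|\le e^{CM}$, then $\EE\|\tau_I\|^s\le e^{-M^2/4}$.}

{\it Proof.} Take a segment of length $L_0=\lceil M^5\lambda_M\rceil$. Starting from the left, cut off successive shortest pieces with $X_1\ge M^4$, and let $n$ be their number. On a regular segment, (10) gives $X_1\le3M^4(n+1)$. In any case $X_1\le CL_0$. So (11) implies $\EE n\ge1$. Independence of the columns gives $\PP(n\ge j)\le\PP(n\ge1)^j$, whence $\PP(n\ge1)\ge1/2$.

The segment $I$ contains $M^2$ disjoint segments of length $L_0$. Except with probability $2^{-M^2}+e^{-M^2/3}$, it is regular and contains such a piece. Then $X_1(I)\ge M^4/2$ by (12). $\square$

\medskip
Topology enters only through the next estimate, whose constant is far from sharp.

\medskip\noindent{\bf Lemma 4.} {\it Assume (H1) and (H3). There is $c>0$ such that $\EE\|\tau_I\|^{1/4}>M^{-3}$ whenever $M\le|I|\le e^{cM}$.}

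{\it Proof.} Suppose the inequality fails at length $L$. Let $\varrho$ stand for powers $(LM)^C$, which may grow from line to line. By the resolvent identity, the Schwarz inequality and Lemma 1, the moment stays below $2M^{-3}$ at $E+i\eta$ for $\eta\le1/\varrho$. Use (13) for these $\eta$ and the Combes--Thomas bound for larger ones. On the infinite strip this gives
\[
\EE|G(x,y;E+i\eta)|^{1/4}\le\varrho\,e^{-|x-y|/\varrho}\qquad(\eta\ne0).
\]
By Lemma 1, $E$ is almost surely not an eigenvalue, so the Fermi projection $P$ of the strip is a contour integral of $G$ through $E$. Since $|G|\le|\eta|^{s-1}|G|^s$, bounds on $\EE|G|^s$ transfer to $\EE|P|$. In particular $\EE|P(x,y)|\le\varrho e^{-|x-y|/\varrho}$, and $[P,f_1]$ is trace class.

Let $f$ be the indicator of the rows $S/2<x_2\le3S/2$ of the strip. It jumps only on the midlines of the stripes. By cyclicity, and because $[P,f_1]$ has zero diagonal,
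\[
{\rm Tr}\,P[[P,f_1],[P,f]]=-{\rm Tr}\,[P,f_1]f=0 .
\]
The left side is a sum of terms $P(x,y)P(y,z)P(z,x)$ with bounded coefficients. These vanish unless both $f_1$ and $f$ are nonconstant on $\{x,y,z\}$.

A contributing triple of diameter at least $S/50$ contains a pair, say $x,y$, with $f(x)\ne f(y)$ and $|x-y|\ge S/100$. Then $G(x,y)=\pm(G[H,f]G)(x,y)$. In each term of this sum over midline bonds, (7) applies to one factor with $n\ge cS$. The Schwarz inequality and the decay above give $\EE|G(x,y)|^{1/8}\le\varrho e^{-cS}$, and hence $\EE|P(x,y)|\le\varrho e^{-cS}$. Since $P$ also decays on the scale $\varrho$, all such triples together contribute at most $\varrho e^{-cS}$ in mean.

The other triples lie within $S/40$ of a point where a midline meets $x_1=0$. Apply (6) to the box of radius $S/4$ about that point. By (H1) and the Schwarz inequality, $P$ may be replaced there by the bulk projection, with mean error $e^{-cS}$. By (2), these triples therefore contribute $\nu/2\pi i$ in (G1) and $(\nu_1-\nu_2)/2\pi i$ in (G2), up to $e^{-cS}$. So (H3) forces $\varrho\ge e^{cS}$, which means that $L$ is exponentially large. $\square$

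\medskip
{\it Proof of the lower bound in (4).} We show that a strip which localized too quickly would force a much wider strip to violate Lemma 4. Let $\mu$ be the smallest value of $\mu(s)$ among the stripes, and let $0<3\epsilon<\mu$. Suppose that $\lambda_M\le e^{(\mu-3\epsilon)S}$ for arbitrarily large $S$, and put $L=\lceil e^{(\mu-2\epsilon)S}\rceil$.

Let $G'$ and $\tau'$ belong to the segment $[-3L,3L]$ of the {\it wide} strip, whose stripes have width $S^2$. Let $y$ lie in column $0$ or $1$, and $z$ in the last column. We claim that $|G'(y,z)|\le e^{-cS}$, except with probability $e^{-cS}$. If $y$ is at least $S/2$ from every edge, this follows from (7).

Otherwise add $-i$ at $y$, and call the result $G^y$. Since $G'(y,z)=[1-iG'(y,y)]G^y(y,z)$, it suffices to show $\EE|G^y(y,z)|^s\le e^{-cS}$. Let $A$ consist of the sites with $|x_1|\le2L$ within $S-2$ rows of the edge nearest to $y$. This rectangle also fits along the corresponding edge of the {\it narrow} strip. Let $G$ belong to a resampled narrow segment $[-3L,3L]$, again with $y$ absorbing. By (6),
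\[
|G^y(y,z)|\le\sum_{u,u'}|G(y,u)|\,|K(u,u')|\,|G^y(u',z)| .
\]
On the vertical sides of $A$, average the last factor and bound the first by (13) and Lemma 3. On the horizontal sides, average the first factor and bound the last by (7). The box about $u'$ may have radius $S-5$ when $|u'_1|>2S$, and radius $\lfloor S/4\rfloor$ otherwise; it then avoids both the edges and $y$. Hence
\[
\EE|G^y(y,z)|^s\le M^Ce^{-M^2/4}+Le^{-\mu S+o(S)}+e^{-\mu S/5}\le e^{-cS}.
\]
This proves the claim.

Cutting between columns $0$ and $1$ by (6), and using Lemma 1 and $\|\tau'\|\le1$, we get $\EE\|\tau'\|^{1/4}\le e^{-cS}$. But the wide strip has at least $S^2$ rows and its segment has length at most $e^{CS}$, contrary to Lemma 4. Thus $\liminf S^{-1}\log\lambda_M\ge\mu$ for every $s<1$. $\square$

\medskip
For the upper bound, let rows $1,\dots,S$ be the stripe with the smaller $\kappa$, and let $g$ and $\mu$ refer to it. Fix $s$ and a small $\epsilon>0$. Constants may depend on both, except that in a product $C\epsilon$ the constant does not depend on $\epsilon$. Put
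\[
\ell=\lceil\log^2M\rceil,\qquad \delta=e^{-\ell^2},\qquad N=\lceil\delta^{-3}\rceil .
\]
We shall exchange a Cauchy-distributed potential for an absorbing one, as in Lloyd's model \cite{lloyd}. Doing so inside rare resonant cells of a bounded potential also appears in a recent preprint on the zero-field Anderson model \cite{openai}. The energy comparison used there relies on a symmetric scattering matrix, which we lack. We also need the sharp probability of the cell.

\medskip\noindent{\bf Lemma 5.} {\it Assume (H1) and (H2). There are a number $0<w\le e^{-cS}$, a segment of $O(S^2)$ columns (the block), a site $o$ in it, and a joint law for the potentials of the block other than $V_o$ and for a real number $v$ with $|v|\le W/2-c$, such that the following hold.

(a) Set $V_o=v+wu$, with $u$ an independent standard Cauchy variable, conditioned on $|V_o|\le W/2$. Then the potentials of the block have density at most $R=\exp[(\mu(s)/s+C\epsilon)S]$ with respect to $\PP$.

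(b) The potentials in the first two and last two columns are uniform, and independent of each other and of everything else. Write $\|\cdot\|_{\rm l}$ and $\|\cdot\|_{\rm r}$ for the norms on these two pairs of columns.

(c) Set $V_o=v-iw$, and place the block inside any segment whose other potentials are fixed, with ${\rm Im}\,V\le0$. With probability at least $1-1/M$, every $\psi=G(\cdot,z)$ with $z$ in the last column of that segment satisfies}
\[
w|\psi(o)|^2\ge\delta\|\psi\|_{\rm l}^2\qquad\text{or}\qquad\|\psi\|_{\rm l}\le e^{-c\ell}\|\psi\|_{\rm r}.
\]

{\it Proof.} We first find a site coupled equally to the two sides of the stripe. Let $n=\lceil(1-\epsilon)S\rceil$, and let $z_0$ attain the supremum $Z=b_n$. By (3), $|z_0|=n+o(S)$. Quarter turns preserve the bulk up to gauge, so we may assume that the second coordinate of $z_0$ is $|z_0|$. Tilt the law of the plane:
\[
\rho=|g(0,z_0)|,\qquad d\QQ=Z^{-1}\rho^s\,d\PP .
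\]
Given the potentials outside a set $F$ of bounded size, the density of $\QQ$ is $q=\rho^s/\EE_F\rho^s$. By (5), $\EE_Fq^{1+c}$ and $\EE_Fq^{-1}$ are bounded. H\"older's inequality then compares the conditional probabilities of any event:
\[
c\,\PP_F(\cdot)^2\le\QQ_F(\cdot)\le C\,\PP_F(\cdot)^c .\tag{14}
\]
So local ratios have power-law tails under $\QQ$ as well.

Write $X\lesssim Y$ for $X\le S^CY$. Any polynomial number of local ratios are all $\lesssim1$, outside an event whose probability can be made smaller than any given power of $S$ by enlarging $C$. We discard such events without comment. We may still do so after conditioning on an event of probability at least $S^{-C}$. All sites of the plane used below have $|x|\le S^4$.

The definition of $\QQ$ gives $\QQ(|g(x,y)|>r\rho)\le r^{-s}b_{|x-y|}/Z$ and $\QQ(\rho<r)\le r^s/Z$. Hence, outside an exponentially unlikely event, $\rho\ge e^{-\epsilon S}Z^{1/s}$ and
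\[
|g(x,y)|\le e^{-cS}\ \ \text{if }|x-y|\ge S-1,\qquad |g(x,y)|\le e^{-S^{3/2}}\ \ \text{if }|x-y|\ge S^2 .\tag{15}
\]
Call $(x,z)$ a {\it crossing pair} if $x_2\le1$ and $z_2\ge S$. Move $z_0$ up to row $S$ by at most $2\epsilon S$ Harnack steps. Each step has bounded mean logarithmic cost under $\QQ$. So with probability at least $1/2$, the resulting crossing pair has $|g(0,z)|\ge e^{-C\epsilon S}\rho$. We work on this event.

Let the crossing pair $(x_*,z_*)$ maximize $e^{-|x|/S^2}|g(x,z)|$, and put $a=|g(x_*,z_*)|$. Then $e^{-C\epsilon S}\rho\le a\le e^{-cS}$, $|x_*|\le CS^3$ and $|z_*-x_*|<S^2$. Moreover $|g|\le e^4a$ for all crossing pairs within $4S^2$ of $x_*$.

Apply (6), with both operators equal to the plane, to $A=\{y:|g(x_*,y)|\ge\sqrt a\}$. This set contains $x_*$ but not $z_*$, and it lies within $S^2$ of $x_*$. At both ends of a bond leaving $A$, a Harnack step shows that $|g(x_*,\cdot)|$ equals $\sqrt a$ up to a power of $S$. Since the terms of (6) sum to $\pm g(x_*,z_*)$, some such end $o$ has $|g(o,z_*)|\gtrsim\sqrt a$.

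There are only polynomially many values of $x_*,z_*,o$ and $\lfloor\log a\rfloor$. We can therefore fix deterministic $x_*,z_*,o$ and $w\in[e^{-CS},e^{-cS}]$ so that, with $\QQ$-probability at least $S^{-C}$,
\[
\begin{gathered}
|g(x_*,o)|,\ |g(o,z_*)|\gtrsim\sqrt w,\qquad e^{-\epsilon S}Z^{1/s}\lesssim\rho\lesssim e^{C\epsilon S}w,\\
|g(x,z)|\lesssim w\quad\text{for all crossing pairs within $4S^2$ of $x_*$}.
\end{gathered}\tag{16}
\]

Next we make $o$ tunable, by a variant of Wegner's argument for a positive density of states \cite{wegner}. The resonant value $v_y=V_y-1/g(y,y)$ does not depend on $V_y$. By (H2), choose $E_0\in\sigma(H_0)$ and $d>0$ such that $v_*=E-E_0$ obeys $|v_*|+4d<W/2$. Choose a box $F$ about $o$, of fixed size, whose interior supports a unit vector $\varphi$ with $\|(H_0-E_0)\varphi\|\le d$. The Schur complement formula gives
\[
(g|_F)^{-1}=H_0|_F-E+V|_F-\Sigma ,
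\]
where $\Sigma$ is Hermitian, lives on the rim, and does not depend on $V|_F$. This holds at real $E$ because, by Lemma 1 and Fatou's lemma, $\Sigma(E+i\eta)$ is almost surely bounded along a sequence $\eta\to0$.

Since $\Sigma\varphi=0$, the right side has an eigenvalue in $[-d,d]$ when $V|_F\equiv v_*$. Raise the potentials one at a time, from independent uniform values in $v_*-[2d,3d]$ to independent uniform values in $v_*+[2d,3d]$. That eigenvalue changes sign, so the determinant vanishes while some $V_y$ is being raised. For that configuration $|v_y-v_*|\le3d$. Some $y$ plays this role with probability at least $1/|F|$. Therefore, whatever the exterior,
\[
\PP_F\big(|v_y|\le W/2-d\ \text{ for some }y\in F\big)\ge(d/W)^{|F|}/|F| .
\]
Now redraw $V|_F$ from its conditional $\QQ$-law. This preserves $\QQ$, and by (14) it produces such a $y$ with probability at least $c$. By (5) and (14), it changes the entries of $g$ in (16) by at most powers of $S$. Harnack steps allow us to move $o$ to $y$. Thus, for a deterministic $o$ and with larger constants, the event $\mathcal E$ that (16) holds and $|v_o|\le W/2-d$ has $\QQ(\mathcal E)\ge S^{-C}$.

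Translate horizontally so that $x_*$ is in column $0$. The block is $|x_1|\le4S^2$. On $\mathcal U=[-3S^2,3S^2]\times[1,S]$, copy its potentials from a plane with law $\QQ(\cdot\,|\mathcal E)$. Elsewhere draw them independently, and put $v=v_o$. Property (b) is clear. On $\mathcal E$ the density of the plane is
\[
\frac{\rho^s}{Z\,\QQ(\mathcal E)}\lesssim\frac{\rho\,\rho^{s-1}}{Z}\lesssim e^{C\epsilon S}\,w\,Z^{-1/s}.
\]
The new $V_o$ has conditional density at most $C/w$, and $Z\ge e^{-\mu(s)S}$. This proves (a).

For (c), first let $G$ be the Green function of the segment with the original, real $V_o$. The site $o$ lies in the interior of $\mathcal U$, since by (16) neither $(x_*,o)$ nor $(o,z_*)$ is a crossing pair. At both ends $y$ of every bond leaving $\mathcal U$ we have $|g(o,y)|\lesssim\sqrt w$. At the top this follows from $|g(x_*,o)g(o,y)|\lesssim|g(x_*,y)|\lesssim w$. The bottom is treated with $z_*$, and the sides with (15). Now use (6) with $A=\mathcal U$. For $y$ in the block but not in the interior of $\mathcal U$, it gives successively
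\[
|G(o,y)|,\ |G(y,o)|\lesssim\sqrt w,\qquad |G(o,o)-g(o,o)|\lesssim w .\tag{17}
\]

Let $A$ be the connected component of $o$ in $\{y\in\mathcal U:|G(o,y)|\ge S^{-C_1}\sqrt w\}$. If $A$ missed row $S$, then (6) would give
\[
|g(o,z_*)|\le\sum|G(o,y)|\,|K(y,y')|\,|g(y',z_*)| .
\]
Bonds inside $\mathcal U$ contribute $\lesssim S^{-C_1}\sqrt w$, by a Harnack step. Bonds through the bottom contribute $\lesssim w$ by (16), and the sides are negligible by (15). For large $C_1$ this contradicts (16). The same argument with $x_*$ shows that $A$ meets row $1$. So $A$ contains a path across the stripe. For $\psi=G(\cdot,z)$, the third local ratio gives $|G(o,y)\psi(y)|\lesssim|\psi(o)|$. Hence $|\psi|\lesssim w^{-1/2}|\psi(o)|$ on the path and at its neighbors.

In (G2), close the path into a loop around the cylinder: continue both ends vertically to the midline of the other stripe, and join them there. Within $2\ell$ of the two ends, Harnack steps cost a factor $S^{C\ell}$. Farther away, apply (6) to a box of radius $\ell$. By (H1) for the other stripe, $|\psi|$ at its center is at most $e^{-c\ell}$ times the maximum of $|\psi|$ on the block, except with probability $e^{-c\ell}$. That maximum is $\lesssim\|\psi\|_{\rm r}$, by (6) with a vertical cut.

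The path, or loop, separates the left pair of columns from $z$. Applying (6) to the region on its left gives
\[
\|\psi\|_{\rm l}\le S^{C\ell}w^{-1/2}|\psi(o)|+e^{-c\ell}\|\psi\|_{\rm r}.\tag{18}
\]
Finally shift $V_o$ by $\Delta=v-iw-V_o=-1/g(o,o)-iw$, which is bounded. The new solution $\psi'$ satisfies $\psi=\psi'+\Delta\,G(\cdot,o)\psi'(o)$. Since $1+\Delta g(o,o)=-iw\,g(o,o)$, (17) gives $|\psi(o)|\lesssim w|\psi'(o)|$ and $\|\psi-\psi'\|_{\rm l,r}\lesssim\sqrt w|\psi'(o)|$. Then (18) becomes
\[
\|\psi'\|_{\rm l}\le S^{C\ell}\sqrt w\,|\psi'(o)|+e^{-c\ell}\|\psi'\|_{\rm r}.
\]
One of the two terms is at least half of the left side, which is (c). $\square$

\medskip
A single resonance need not stop all channels, so we close them one at a time. Call a length {\it $k$-opaque} if a segment of that length has $\PP(X_k\ge M^4)\ge1/4$.

\medskip\noindent{\bf Lemma 6.} {\it If $1\le k<M-1$ and $L\le e^{CM}$ is $(k+1)$-opaque, then some length at most $N^6(L+R)$ is $k$-opaque.}

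{\it Proof.} Join $8NM^2$ segments of length $L$. With probability $1-o(1)$, at least $NM^2$ of them have $X_{k+1}\ge M^4$, and (12) gives $X_{k+1}\ge NM^6/2$ for their union. If this length is $k$-opaque, we are done. Otherwise, with probability at least $1/2$, we have $X_k<M^4$ as well, and so $\theta_{k+1}-\theta_k\ge NM^5$. Call a segment conditioned on this event a {\it filter}. Its law has density at most $2$.

A law of density at most $R'$ can be planted at almost no cost. Take $\lceil N^3R'\rceil$ consecutive slots, pick one uniformly, and fill it according to that law. The likelihood ratio is an average of independent variables of mean $1$, and has variance at most $N^{-3}$. Plant in this way, alternately, $N+1$ filters and $N$ blocks as in Lemma 5(a). The resulting segment has length at most $N^6(L+R)$, and its law is within $O(N^{-1/2})$ of $\PP$ in total variation. Removing the conditioning of the Cauchy variables $u_j$ costs a further $O(Nw)=o(1)$. It therefore suffices to show that $X_k\ge M^4$ with probability $1-o(1)$ under the planted law. With that probability the segment is regular and all $|V_{o_j}|\le W/2$. From now on we condition on the chosen slots.

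Put $m=M-k$. For a filter, $\wedge^m\mathcal T$ has rank one up to a relative error $e^{\theta_k-\theta_{k+1}}\le e^{-NM^5}$. As in the avalanche principle \cite{gs}, replace each filter by its rank-one part. Let $\zeta_j$ be any values of the potentials $V_{o_j}$, possibly complex, with $|\zeta_j|\le W$. For the whole segment we get
\[
\wedge^m\mathcal T(\zeta)=\prod_{j=1}^Np_j(\zeta_j)\,\mathcal K+\mathcal R(\zeta).\tag{19}
\]
Here $\mathcal K$ does not depend on $\zeta$. Each $p_j$ is affine, because one potential enters $\mathcal T$ with rank one. Its coefficients depend on no block other than the $j$th, and not on $u_j$.

The remainder obeys $\|\mathcal R\|\le(N+1)e^{-NM^5}C^{MN}\prod\|\wedge^m\mathcal T_{I'}\|$. The product runs over the filters and over the stretches left when the filters and the columns of the $o_j$ are removed. There are at most $3N+3$ such pieces $I'$, and each factor is at most $2^Me^{X_M(I')}$. Let $V$ denote the actual real values of the $V_{o_j}$, and put $D=\det\mathcal T_{++}$, so that $|D(V)|=e^{X_M}$. Then (12) with $k=M$ gives
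\[
\|\mathcal R(\zeta)\|\le e^{-NM^4}|D(V)| .
\]

Let $\mathcal J_-$ be the set of $j$ for which $p_j$ is constant or has no zero in the open lower half-plane. Define $\mathcal J_+$ likewise for the upper half-plane. One of these sets has at least $N/2$ elements. We give the estimates for $\mathcal J_-$. Those for $\mathcal J_+$ are identical, with $+i$ and $\mathcal T_{--}$, and we discard the exceptional events of both.

Put $\zeta_j=v_j-iw$ for $j\in\mathcal J_-$, and $\zeta_j=V_{o_j}$ otherwise. We have $\|\wedge^k\tau\|=\|\wedge^m\mathcal T_{++}\|/|D|$, and $\wedge^m\mathcal T_{++}$ is a submatrix of $\wedge^m\mathcal T$. Using (19) at $V$ and at $\zeta$ therefore gives
\[
\|\wedge^k\tau(V)\|\le r_1r_2\|\tau(\zeta)\|^k+(1+r_1)e^{-NM^4},\qquad
r_1=\prod_{j\in\mathcal J_-}\left|\frac{p_j(V_{o_j})}{p_j(\zeta_j)}\right|,\quad r_2=\left|\frac{D(\zeta)}{D(V)}\right| ,\tag{20}
\]
where a constant $p_j$ contributes the factor $1$.

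For a standard Cauchy variable $u$ and ${\rm Im}\,\alpha\ge0$, the variable $\log|(u-\alpha)/(-i-\alpha)|$ has the form $\log|1-\beta e^{i\phi}|-\log|1-e^{i\phi}|$, with $\phi$ uniform and $|\beta|\le1$. It has mean zero and bounded variance. The determinant $D$ is affine in each potential and has no zeros when all ${\rm Im}\,V\le0$. Replacing the $\zeta_j$ by the $V_{o_j}$ one at a time thus exhibits $\log r_1$ and $\log r_2$ as sums of martingale differences, with variance at most $CN$. With probability $1-o(1)$, both are below $N^{3/5}$.

It remains to bound $\tau(\zeta)$. Given everything outside block $j$, the values $\zeta_i$ with $i\ne j$ are fixed. So the event that $j\in\mathcal J_-$ and the conclusion of Lemma 5(c) fails for block $j$ has probability at most $1/M$. With probability $1-o(1)$ it occurs for at most $N/10$ blocks.

List in order the first column, the left and right column pairs of the successive blocks, and the last column. Let $\psi=G(\cdot,z)$, with $z$ in the last column. By (6), the norm of $\psi$ on one member of the list is at most its norm on the next, times the norm of the block of $G$ between them. At the last step the source, of norm $1$, takes the place of $\psi$. Each of these blocks of $G$ has $\EE\log^+\|\cdot\|\le C\log M$. To see this, sum over the at most four choices of real or complex $\zeta_j$ in the blocks concerned, and use Lemma 1 with Lemma 5(b). With probability $1-o(1)$, the sum of all these $\log^+$ terms is at most $N\log^{3/2}M$.

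Suppose now that $|\mathcal J_-|\ge N/2$. For each $z$, one of the two alternatives in Lemma 5(c) holds for at least $N/5$ blocks. Write $\psi_a$ for $\psi$ on the first column. If it is the second alternative, then
\[
\|\psi_a\|\le\exp(-cN\ell/5+N\log^{3/2}M)\le e^{-N}.
\]
If it is the first, consider the current $J_n={\rm Im}\langle\psi_n,\psi_{n+1}\rangle$. It starts at $\|\psi_a\|^2$, increases by $w|\psi(o_j)|^2$ at each $j\in\mathcal J_-$, and ends below ${\rm Im}\,G(z,z)\le1$. On entering a block it is at most $\|\psi\|_{\rm l}^2$. So each of these $N/5$ blocks multiplies it by at least $1+\delta$.

In both cases $\|\psi_a\|\le e^{-\delta N/20}$, and hence $\|\tau(\zeta)\|\le2\sqrt M\,e^{-\delta N/20}$. Since $\delta N\ge N^{2/3}$, and $N$ exceeds every power of $M$, (20) gives $X_k\ge M^4$. $\square$

\medskip
{\it Proof of the upper bound in (4).} Take a segment of $4\ell$ columns and cut it in the middle by (6). This writes $\tau$ as a sum of rank-two terms, one for each row. The rows within $\ell+1$ of an edge contribute rank at most $10\ell$. By (7), the others contribute norm at most $e^{-c\ell}$, except with probability $e^{-c\ell}$. Thus $X_{20\ell}\ge c\ell^2$.

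Join $M^4$ such segments. With probability $1-o(1)$ we have $\Theta\le M^C$ at every junction, so the loss in (9) is only $C\ell\log M\ll\ell^2$ per junction. Hence some length below $M^5$ is $20\ell$-opaque. Applying Lemma 6 repeatedly, we reach a $1$-opaque length
\[
L\le(2N^6)^{20\ell}(M^5+R)=Re^{o(S)} .
\]
By (11), $L/\lambda_M\ge M^4/4-M^2\ge1$. So $\limsup S^{-1}\log\lambda_M\le\mu(s)/s+C\epsilon$. Letting $\epsilon\to0$ and then $s\to1$ completes the proof of the theorem. $\square$

\medskip
We can now compare (4) with the golden rule. Let $\xi_M$ be the localization length of a uniform cylinder of circumference $M$, with $MB\in2\pi\mathbb Z$. This is the bulk length used in Ref.~\cite{struck}. Let $\beta_n$ be the supremum of $\EE|G_I(x,z)|^s$ over its segments, with $z$ in the last column and $x$ at least $n$ columns from $z$ and $M$ columns from the first. Put $r=\lfloor M/3\rfloor$. The argument for (8), with a box about $x$ and a vertical cut just beyond it, gives $\beta_{n+r+3}\le M^Cb_r\beta_n$. One more cut gives $\EE\|\tau_I\|^s\le M^C\beta_{|I|-2M}$. By Jensen's inequality, $1/\xi_M\ge\mu(s)/s-o(1)\ge\kappa-o(1)$. Hence, in (G1),
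\[
\lambda_M\le\exp\big[(1+o(1))M/\xi_M\big].
\]
Under (H1) and (H2), the law $\xi\exp(2M/\xi)$ therefore overestimates $\log\lambda_M$ by at least a factor of two as $M\to\infty$. It may still describe moderate widths at which resonant levels are scarce.

The hypotheses can all be verified near a band edge, by a Lifshitz-tail argument. Let $(E_0,E_1)$ be a gap of $H_0$ with nonzero Chern number, let $W<E_1-E_0$, and put $E_*=E_0+W/2$. Let $H_n$ carry disorder only in a box of large radius $n$. Put $d=n^{-1/2}$, and let $\mathcal S$ be the set of its sites with $V_x>W/2-d$. Except with probability $n^{-40}$, no box of radius $\log n$ contains $100$ points of $\mathcal S$.

The density of states of $H_0$ has no atoms \cite{ds}. So we can fix a smooth function $0\le\phi\le1$, equal to $1$ near $E_0$, with $\phi(H_0)^2(x,x)\le10^{-3}$. This positive kernel decays rapidly, and the Schur test gives $\|1_{\mathcal S}\phi(H_0)\|^2\le1/4$. For a unit vector $\psi$ in the spectral subspace of $H_0$ below the gap,
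\[
\langle\psi,(H_n-E_*)\psi\rangle\le-c\|(1-\phi(H_0))\psi\|^2-d+d\|1_{\mathcal S}\psi\|^2\le-d/2 .
\]
On the complementary subspace the form is at least $d/2$. Hence $H_n$ has no spectrum within $d/2$ of $E_*$.

For $|E-E_*|\le d/4$, the Combes--Thomas bound, (6) and Lemma 1 now give $b_{n+1}\le n^{-10}$ at $s=1/4$, uniformly in $\eta$. Inequality (8) holds at each $\eta$, and iterating it yields (H1). This interval reaches into a spectral gap that stays open as the disorder is switched on, so $\nu$ has its clean value. Reversing the flux reverses $\nu$. Thus (H1)--(H3) hold for $E_*-d/4\le E<E_*$, both for hard walls and for geometry (1a) of MR. At disorder as strong as the $W=5$ of their simulations, (H1) and (H3) are the standard description of a plateau, and we have not proved them there.

In summary, on a plateau inside the bulk spectrum, the localization length of a pair of edges grows exponentially with their separation. For hard walls, the length $\Lambda$ of Miller and Rojo is $1/\kappa$, the decay length of the averaged bulk amplitude. Rare regions that bridge the stripe account for the exponent, as they proposed, and the bridges can be taken to be resonances. The theorem does not determine the prefactor $M^\alpha$. It does not cover flux disorder, and it leaves open their suggestion of extended states in a random flux.

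\end{document}
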